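\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ot}{\otimes}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
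\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}

\title[Deformation Classes of Noncommutative Projective Spaces]{Noncommutative Projective Spaces Have Superexponentially Many Deformation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Noncommutative Del Pezzo surfaces and Fano varieties are usually sorted by the Gram matrix of a full exceptional sequence. We measure how much this invariant forgets in the case of the Gram matrix of $\PP^{n-1}$. We show that the number of deformation classes of noncommutative $\PP^{n-1}$'s is finite, and that it is at least $2^{n^2/128-O(n\log n)}$. The classes are obtained by twisting polynomial rings by finite groups of central type. We determine all their members: each class is parametrized by an algebraic torus and consists of noetherian domains. The main tool is a degree formula for lattices, a consequence of polynomial growth, which controls every regular degeneration of these algebras.
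\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

De Thanhoffer de Volcsey and Van den Bergh \cite{dTVdB} determined which Gram matrices can belong to an exceptional sequence of length 4 on a noncommutative Del Pezzo surface. One matrix on their list has no commutative model. It was realized in \cite{dTP} by a noncommutative $\PP^1$-bundle of rank $(4,1)$, and in \cite{BePr} by a maximal order. Loginov and Orlov \cite{LO} have since carried out a numerical classification for three-dimensional minifolds, where again one type has no commutative model.

Once a Gram matrix is known to occur, the next question is how many families of noncommutative varieties share it. We study this question for Beilinson's matrix
\[
\chi\big(\OO(i),\OO(j)\big)=\binom{n-1+j-i}{n-1},\qquad 0\le i\le j\le n-1 .
\]
Following Bondal and Polishchuk \cite{BP}, a \emph{noncommutative $\PP^{n-1}$} is a Koszul Artin--Schelter regular $\Z$-algebra with the Hilbert function of a polynomial ring in $n$ variables (Definition \ref{def:ncP}). These are the algebras of the geometric helices with the above Gram matrix. Let $N(n)$ be the number of their deformation classes (Definition \ref{def:equiv}), which one may think of as the number of connected components of their moduli space.

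The classification in \cite{ATV,BP} shows that $N(3)=1$. For larger $n$ the literature concentrates on local structure and on irreducible components. Near the polynomial ring, deformations are governed by quadratic Poisson brackets \cite{Kon}, and Pym \cite{Pym} used this to describe the deformations of $\PP^3$. Many irreducible components of the moduli of graded regular algebras with $n=4$ are found in \cite{BILN,Ing}. Different irreducible components may however meet, and different graded algebras may have the same $\Z$-algebra, so these results do not give a lower bound for $N(n)$. We prove:

\begin{theorem*}[see \ref{thm:finite} and \ref{thm:count}]
Let $n\ge 64$ and $r=\lfloor n/16\rfloor$. Then
\[
\frac{4^{r(r-1)}}{24^r\, r!}\ \le\ N(n)\ \le\ n^{2n^5}.
\]
In particular $\log_2N(n)\ge n^2/128-O(n\log n)$. The classes counted on the left consist entirely of $\Z$-algebras of noetherian graded domains, and none contains the commutative $\PP^{n-1}$.
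\end{theorem*}

The idea behind the construction is the following. Let $G$ be a finite group with an irreducible projective representation $W$ of dimension $\sqrt{|G|}$, and let $V$ be a linear representation of dimension $n$. Then
\[
A=\big(\Sym(V)\ot\End(W)\big)^G
\]
is a regular algebra with Hilbert series $(1-t)^{-n}$. Geometrically, $\Proj(A)$ is the orbifold $[\PP^{n-1}/G]$ twisted by a Brauer class. If the fixed loci have codimension at least 3, then Schlessinger's rigidity theorem \cite{Sch} suggests that the orbifold structure cannot be deformed away. Only the $G$-invariant Poisson brackets should remain. We call the data \emph{admissible} (Definition \ref{def:adm}) when, roughly speaking, these brackets do no more than make the $s$ irreducible summands of $V$ commute up to scalars. The scalars form a point $q$ of a torus $\TT$ of dimension $\binom s2$, and we write $A^q$ for the resulting algebra. We show that this picture is correct globally.

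\begin{theorem*}[see \ref{thm:class}]
For admissible data, the noncommutative projective spaces that are deformation equivalent to the $\Z$-algebra of $A$ are exactly the $\Z$-algebras of the $A^q$ with $q\in\TT(\C)$.
\end{theorem*}

A cohomological computation shows that the family $(A^q)_q$ is open. The harder half is that it is closed, since very little is known about an arbitrary regular algebra which appears as a limit. We compare such a limit with the standard model by measuring the degrees of lattices over a valuation ring. The Koszul complex relates these degrees by an identity of power series. Polynomial growth and the Gorenstein symmetry then force all of them to vanish on average (Proposition \ref{prop:degree}), and a stability argument identifies the two models. In the last section we exhibit an admissible group of order $4096$ acting in dimension $16$. We combine $r$ copies of it, making one discrete choice for each ordered pair of copies.

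Several ingredients are borrowed. The twisting functor is due to Movshev \cite{Mov} and Etingof--Gelaki \cite{EG}, and it was applied to regular algebras by Davies \cite{Dav} and Chirvasitu--Smith \cite{CS}. The decomposition of the deformation complex into sectors is a $\Z$-algebra version of the one in \cite{CGW}. Geometric invariant theory for relations appears in \cite{AOU,BN}, and our stability proof uses the method of Kempf and Ness \cite{KN}. The upper bound follows quickly from Drinfeld's Koszul deformation principle \cite[Chapter 6]{PP}.

\section{Noncommutative Projective Spaces}

\subsection{Definitions and Families}

\begin{convention}
The ground field is $\C$, and $n\ge3$. A $\Z$-algebra $\A$ over a commutative ring $k$ has components $\A_{ij}$ for $i\le j$, with $\A_{ii}=k$ and products $\A_{ij}\ot\A_{jl}\to\A_{il}$. For a connected graded algebra $B$ we write $\widehat B$ for the $\Z$-algebra with $\widehat B_{ij}=B_{j-i}$.
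\end{convention}

Put $V_i=\A_{i,i+1}$ and let $R_i$ be the kernel of $V_i\ot V_{i+1}\to\A_{i,i+2}$. Let
\[
K_{ij}=\bigcap_{i\le l\le j-2}V_i\ot\cdots\ot R_l\ot\cdots\ot V_{j-1}\ \subset\ V_i\ot\cdots\ot V_{j-1},
\]
so that $K_{ii}=k$ and $K_{i,i+1}=V_i$. If $\A=\widehat B$ we write $K_{j-i}(B)$ for this space.

\begin{definition}\label{def:ncP}
A \emph{noncommutative $\PP^{n-1}$} is a $\Z$-algebra $\A$ over $\C$ such that:
\begin{enumerate}[(a)]
\item $\dim K_{ij}=\binom{n}{j-i}$ for all $i\le j$;
\item for $i<j$ the Koszul complex
\[
0\to K_{ij}\to K_{i,j-1}\ot\A_{j-1,j}\to\cdots\to K_{i,i+1}\ot\A_{i+1,j}\to\A_{ij}\to0
\]
is exact;
\item a generator $w_i$ of $K_{i,i+n}$ is a nondegenerate tensor in $K_{il}\ot K_{l,i+n}$ for $i\le l\le i+n$.
\end{enumerate}
\end{definition}

For $\A=\widehat B$, conditions (a) and (b) say that $B$ is Koszul with Hilbert series $(1-t)^{-n}$. Condition (c) says that its Koszul dual is Frobenius, which by \cite{Smi} amounts to Artin--Schelter regularity. We do not require $\A$ to be noetherian or a domain.

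By (c) there are unique isomorphisms $\mu_i:V_i\to V_{i+n}$ such that
\begin{equation}\label{eq:mu}
w_i=\sum_k x_k\ot\kappa_k\quad\text{and}\quad w_{i+1}=\sum_k\kappa_k\ot\mu_i(x_k),
\end{equation}
where $(x_k)$ is a basis of $V_i$ and $(\kappa_k)$ is a basis of $K_{i+1,i+n}$.

\begin{lemma}\label{lem:periodic}
The map $\mu_i\ot\mu_{i+1}$ sends $R_i$ onto $R_{i+n}$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:mu} $n$ times gives $(\mu_i\ot\cdots\ot\mu_{i+n-1})(w_i)=w_{i+n}$. By (c), $R_i$ is the smallest subspace of $V_i\ot V_{i+1}$ for which $w_i\in R_i\ot V_{i+2}\ot\cdots\ot V_{i+n-1}$.
\end{proof}

We call a $\Z$-algebra \emph{flat} if its components are free modules of finite rank.

\begin{definition}\label{def:equiv}
Let $k$ be the semilocal ring of two closed points on a smooth connected complex curve. If the two closed fibres of a flat $\Z$-algebra over $k$ are noncommutative $\PP^{n-1}$'s, we call them \emph{neighbours}. \emph{Deformation equivalence} is the equivalence relation on isomorphism classes generated by this relation.
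\end{definition}

Any two closed points of a connected scheme of finite type are joined by a chain of curves. So all members of a flat family of noncommutative $\PP^{n-1}$'s over such a scheme are deformation equivalent.

\begin{lemma}\label{lem:family}
Let $\A$ be a flat $\Z$-algebra over a discrete valuation ring, whose special fibre is a noncommutative $\PP^{n-1}$. Then $\A$ is generated by the $V_i$ subject to the relations $R_i$, and its Koszul complexes are split exact. The $K_{ij}$ are direct summands whose formation commutes with base change, and the tensors in \textup{(c)} have invertible matrices.
\end{lemma}

\begin{proof}
We use induction on $j-i$. Remove the term $K_{ij}$ from the Koszul complex. What remains is a complex of finite free modules whose reduction is exact except at its left end. So it is split exact except at its left end, where the kernel is a direct summand that commutes with base change. This kernel is $K_{ij}$. Exactness at the last two terms gives the presentation of $\A$. Invertibility of a matrix can be tested on the special fibre.
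\end{proof}

\subsection{Finiteness of the Number of Classes}

\begin{theorem}\label{thm:finite}
We have $N(n)\le n^{2n^5}$.
\end{theorem}

\begin{proof}
Let $U=\C^n$. Consider the affine space whose points are $n$ lists of $\binom n2$ vectors in $U\ot U$, and let $R_i$, $i\in\Z/n$, be the spans of the lists. Let $Y$ be the closed subset on which
\[
\dim(R_i\ot U+U\ot R_{i+1})\le n^3-\tbinom{n+2}{3}\qquad\text{for all }i.
\]
It is cut out by minors of degree at most $n^3$ in at most $n^5/2$ variables. By B\'ezout's inequality it has at most $n^{3n^5/2}$ irreducible components. By Lemma \ref{lem:periodic}, every noncommutative $\PP^{n-1}$ is defined by a point of $Y$. So it suffices to show that two such points on the same component give neighbours.

Join them by an irreducible curve in $Y$ and normalize it. We get a quadratic $\Z$-algebra $\A$ over the curve, and we must prove that it is flat over the local ring at either point. For $j-i\le3$ the generic rank of $\A_{ij}$ is at least the dimension of its special fibre, so $\A_{ij}$ is free. Let $j-i\ge4$, and suppose that all components of smaller degree are free. Consider the bar complex $\cdots\to B_3\to B_2\to0$, where
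\[
B_p=\bigoplus_{i<i_1<\cdots<i_{p-1}<j}\A_{i,i_1}\ot\cdots\ot\A_{i_{p-1},j}.
\]
Its terms are free, and $H_2(B)=\A_{ij}$ because $\A$ is quadratic. Moreover $H_3(B\ot\C)=0$, since it is a component of degree $j-i>3$ of $\Tor_3$ between simple modules over the Koszul special fibre. By the universal coefficient theorem $\A_{ij}$ has no torsion, so it is free.
\end{proof}

\subsection{Twisting by a Group of Central Type}

\begin{convention}\label{conv:G}
From now on $G$ is a finite group and $\rho$ is a projective unitary representation of $G$ on a space $W$, with $\rho(1)=1$, such that
\[
(\dim W)^2=|G|\qquad\text{and}\qquad\tr\rho(g)=0\ \text{ for }g\ne1.
\]
The group $G$ acts on $M=\End(W)$ by conjugation.
\end{convention}

The $\rho(g)$ form an orthogonal basis of $M$. The character of $M$ is $|\tr\rho|^2$, so $M$ is the regular representation and $M^G=\C$. For a finite-dimensional $G$-module $X$ we put
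\[
FX=(X\ot M)^G .
\]
This is an exact functor. An invariant Hermitian metric on $X$, together with the normalized trace form on $M$, gives a metric on $FX$.

\begin{lemma}\label{lem:F}
\begin{enumerate}[i)]
\item The multiplication maps $M\ot FX\to X\ot M$ and $FX\ot M\to X\ot M$ are bijective. In particular $\dim FX=\dim X$.
\item Multiplication in $M$ defines an associative unitary isomorphism $FX\ot FY\to F(X\ot Y)$.
\item We have $\Hom(FX,FY)=(\Hom(X,Y)\ot M)^G$, where $\Phi=\sum_g\varphi_g\ot\rho(g)$ acts by $x\ot m\mapsto\sum_g\varphi_g(x)\ot m\rho(g)$. In these terms
\[
1\ot\Phi=\sum_g(1\ot\varphi_g)\ot\rho(g),\qquad
\Phi\ot1=\sum_g(\varphi_g\ot g^{-1})\ot\rho(g).
\]
If $X=Y$, then $\tr\Phi=\tr\varphi_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The skew group ring $M\rtimes G$ acts on $M$, and its image contains all left and right multiplications. By counting dimensions, $M\rtimes G=\End(M)$. Hence every module $E$ over this ring equals $M\ot E^G$. Taking $E=X\ot M$, and arguing in the same way on the right, we obtain i).

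By i) we have $FX\ot FY\ot M=X\ot Y\ot M$, and taking invariants gives the isomorphism in ii). Let $\xi=\sum x\ot m$ and $\xi'=\sum x'\ot m'$ lie in $FX$. The element $\sum\langle x,x'\rangle m^*m'$ of $M$ is invariant, so it is the scalar $\langle\xi,\xi'\rangle$. This proves unitarity.

By i), linear maps $FX\to FY$ are the same as equivariant left $M$-linear maps $X\ot M\to Y\ot M$. This gives the first claim in iii), and the formula for $1\ot\Phi$ is immediate. The formula for $\Phi\ot1$ follows from the identity
\begin{equation}\label{eq:commute}
\sum x\ot\rho(g)m=\sum g^{-1}x\ot m\rho(g),
\end{equation}
valid for every invariant tensor $\sum x\ot m$. Finally, the trace of $\Phi$ on $X\ot M=M\ot FX$ equals both $|G|\tr\Phi$ and $|G|\tr\varphi_1$.
\end{proof}

We need a second, more familiar, kind of twist. For a commutative $\C$-algebra $k$ let $\TT(k)$ be the group of alternating bicharacters $q:\Z^s\times\Z^s\to k^\times$. We write $q_{ab}=q(e_a,e_b)$, where $e_1,\dots,e_s$ is the standard basis. Let $B$ be a $\Z^s$-graded algebra generated in degrees $e_1,\dots,e_s$. Then $B^q$ denotes $B\ot k$ with the product
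\[
x*y=q(\deg x,\deg y)\,xy .
\]
Let $\Theta$ be the operator which multiplies a tensor $x_1\ot\cdots\ot x_l$ of homogeneous generators by $\prod_{u<v}q(\deg x_u,\deg x_v)^{-1}$. Then $K_l(B^q)=\Theta(K_l(B)\ot k)$. Since $q$ is a bicharacter, the map
\begin{equation}\label{eq:Psi}
\Theta\kappa\ot x\longmapsto q(\deg\kappa,\deg x)\,\kappa\ot x
\end{equation}
is an isomorphism from the Koszul complex of $B^q$ to that of $B\ot k$.

\begin{remark}\label{rem:rescale}
Suppose that $B$ is quadratic, and let $q'_{ab}=q_{ab}\lambda_a/\lambda_b$ with $\lambda_a\in k^\times$. Multiplying the part of degree $e_a$ in $V_i$ by $\lambda_a^{2i}$ carries the relations for $q$ to those for $q'$. So it defines an isomorphism $\widehat{B^q}\cong\widehat{B^{q'}}$.
\end{remark}

Now let $V=V^1\oplus\cdots\oplus V^s$ be a decomposition of an $n$-dimensional $G$-module into irreducible summands of dimensions $n_1,\dots,n_s$. It gives a $\Z^s$-grading on
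\[
S=\Sym(V)\qquad\text{and on}\qquad A=FS=(S\ot M)^G .
\]
We refer to the $V^a\subset V$ and to the $FV^a\subset A_1$ as \emph{blocks}.

\begin{proposition}\label{prop:regular}
For $q\in\TT(\C)$ the algebra $A^q$ is a noetherian domain, and $\widehat{A^q}$ is a noncommutative $\PP^{n-1}$.
\end{proposition}

\begin{proof}
We have $A^q=F(S^q)$, and the skew polynomial ring $S^q$ satisfies Definition \ref{def:ncP}. The functor $F$ is exact and monoidal, so $K_l(A^q)=FK_l(S^q)$. It preserves dimensions, exact sequences and duals, and hence conditions (a), (b) and (c).

By Lemma \ref{lem:F} i) the noetherian ring $S^q\ot M$ is free over $A^q$ on both sides, so $A^q$ is noetherian. A connected graded noetherian PI algebra of finite global dimension is a domain \cite{SZ}. This applies to $A$. So $A^q$ has no $\Z^s$-homogeneous zero divisors, and it is a domain because $\Z^s$ can be ordered.
\end{proof}

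Let $Z\subset G$ be the subgroup of elements which act by a scalar on each block. If $V$ is faithful then $Z$ is central, so $G$ acts on each line $\C\rho(z)$, $z\in Z$, through a character. This character is nontrivial for $z\neq1$, since $M^G=\C$. Let $G'$ be the common kernel of these characters.

\begin{definition}\label{def:adm}
The triple $(G,\rho,V)$ is \emph{admissible} if $V$ is faithful and:
\begin{enumerate}
\item[(A1)] for each $g\in G\setminus Z$ there is a block in which all eigenspaces of $g$ have codimension at least 3;
\item[(A2)] $\dim\End_{G'}(V)=s$ and $\dim\Hom_{G'}(\bigwedge^2V,\Sym^2V)=\binom s2$.
\end{enumerate}
\end{definition}

Condition (A2) says that only the obvious maps occur. These are the projections onto the blocks, and the identifications of the copies of $V^a\ot V^b$ in $\bigwedge^2V$ and $\Sym^2V$ for $a<b$.

\section{Formal Deformations of $\widehat{A^q}$}

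In this section and the next, $(G,\rho,V)$ is admissible. Here we prove that the family $(A^q)_q$ is open, in the following sense.

\begin{theorem}\label{thm:open}
Let $\A$ be a flat $\Z$-algebra over $\C[[\pi]]$ with special fibre $\widehat{A^{q_0}}$. Then $\A\cong\widehat{A^q}$ for some $q\in\TT(\C[[\pi]])$.
\end{theorem}

\subsection{The Deformation Complex}

Fix $q\in\TT(\C)$ and put
\[
C^l=\prod_{i\in\Z}\Hom\big(K_l(A^q),A_l\big),\qquad
(d\varphi)_i=\mult\circ\big(1\ot\varphi_{i+1}-(-1)^l\varphi_i\ot1\big).
\]
Here $\mult$ is the product of $A^q$, and we use that $K_{l+1}$ lies in both $A_1\ot K_l$ and $K_l\ot A_1$.

Let $x_1,\dots,x_n$ be a basis of $V$ adapted to the blocks. We pull back bicharacters and forms along the induced map $\Z^n\to\Z^s$. For $J\subset\{1,\dots,n\}$ let $\kappa_J$ be $\Theta$ applied to the signed sum of all tensor products of the $x_j$, $j\in J$, each taken once. The $\kappa_J$ with $|J|=l$ form a basis of $K_l(S^q)$. For example
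\[
\kappa_{jk}=q_{jk}^{-1}\,x_j\ot x_k-q_{jk}\,x_k\ot x_j .
\]
An alternating form $f$ on $\C^s$ gives a $G$-equivariant map $\kappa_{jk}\mapsto f_{jk}x_jx_k$. We apply $F$ to this map and call the resulting constant sequence in $C^2$ a \emph{toric} cochain.

\begin{proposition}\label{prop:cocycles}
\begin{enumerate}[i)]
\item Every 1-cocycle has the form $(D+c_i)_i$, where $D$ is scalar on each block and $c_i\in\C$.
\item Every 2-cocycle is the sum of a coboundary and a toric cochain.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:F} iii) we have $C^\bullet=\big(\bigoplus_gC_g^\bullet\ot\rho(g)\big)^G$, where
\[
C_g^l=\prod_i\Hom\big(K_l(S^q),S_l\big),\qquad
(d\varphi)_i=\mult\circ\big(1\ot\varphi_{i+1}-(-1)^l\varphi_i\ot g^{-1}\big).
\]
To compute $C_g^\bullet$, choose the basis so that $gx_j=\lambda_jx_j$, and put $e_J=\sum_{j\in J}e_j\in\Z^n$. The complex is a direct sum over weights $\gamma\in\Z^n$ with $\gamma_j\ge-1$ and $\sum\gamma_j=0$. A cochain of weight $\gamma$ has the form
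\[
\varphi_i(\kappa_J)=f_J(i)\,x^{\gamma+e_J},\qquad f_J\in\C^\Z,
\]
where $f_J=0$ unless $J$ contains $I=\{j:\gamma_j=-1\}$. For $J=\{j_0<\cdots<j_l\}$ we have
\begin{align*}
\kappa_J&=\sum_u(-1)^u\,q(e_{j_u},e_J)^{-1}\,x_{j_u}\ot\kappa_{J\setminus j_u}\\
&=\sum_u(-1)^{l-u}\,q(e_J,e_{j_u})^{-1}\,\kappa_{J\setminus j_u}\ot x_{j_u}.
\end{align*}
Writing $(Tf)(i)=f(i+1)$, we obtain
\begin{equation}\label{eq:d}
(df)_J=\sum_u(-1)^u\,T_{j_u}f_{J\setminus j_u},\qquad T_j=q(e_j,\gamma)\,T-q(\gamma,e_j)\,\lambda_j^{-1}.
\end{equation}
So the summand of weight $\gamma$ is the Koszul cochain complex of the commuting operators $T_j$, $j\notin I$, on $\C^\Z$, starting in degree $|I|$. We now distinguish three cases.

\smallskip\noindent\textbf{Case 1: $g\notin Z$.} If $|I|\ge3$, the summand vanishes in degrees $\le2$. If $|I|\le2$, then (A1) provides $j,k\notin I$ in the same block with $\lambda_j\ne\lambda_k$. Then $T_j-T_k$ is a nonzero scalar, so the summand is acyclic. Thus the part of $C^\bullet$ indexed by $G\setminus Z$ has no cohomology in degrees $\le2$. It is zero in degree 0, since $M^G=\C\rho(1)$. Hence it has no nonzero 1-cocycles either.

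\smallskip\noindent\textbf{Case 2: $g\in Z\setminus\{1\}$.} Let $l\le2$. An invariant element of $C_g^l\ot\rho(g)$ consists of $G'$-equivariant maps, which are $G$-equivariant by (A2). Since $G$ acts nontrivially on $\rho(g)$, the element is zero.

\smallskip\noindent\textbf{Case 3: $g=1$.} By (A2), an invariant cochain of degree $l\le2$ has weight $0$ and is a sequence $f(i)$ of alternating $l$-forms on $\C^s$. Let $\varepsilon$ be the sum of the coordinates. Then \eqref{eq:d} reads $df=\varepsilon\wedge(T-1)f$. So $f$ is a cocycle exactly when $f(i)=f(0)+\varepsilon\wedge h(i)$ for some $(l-1)$-forms $h(i)$. For $l=1$ this gives i). For $l=2$ it gives ii), because $T-1$ is surjective on $\C^\Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:open}}

Identify each $V_i$ with $A_1[[\pi]]$, compatibly with the special fibre. Suppose that for some $e\ge1$ we have a lift $q$ of $q_0$ with $R_i\equiv K_2(A^q)$ modulo $\pi^e$ for all $i$. This holds for $e=1$.

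The product of $A^q$ maps $R_i$ into $\pi^eA_2[[\pi]]$. Dividing by $\pi^e$ and reducing modulo $\pi$ gives maps $\varphi_i:K_2(A^{q_0})\to A_2$. By Lemma \ref{lem:family}, each element of $K_3(A^{q_0})$ lifts to $(R_i\ot V_{i+2})\cap(V_i\ot R_{i+1})$. Multiplying out this lift in $A^q$ in the two possible orders shows that $d\varphi=0$.

Changing the identifications by $1+\pi^eX_i$ adds $dX$ to $\varphi$. Replacing $q_{ab}$ by $q_{ab}(1+\pi^ef_{ab})$ for $a<b$ adds the toric cochain of $2f$. By Proposition \ref{prop:cocycles} ii) we can thus arrange that $\varphi=0$, and then the congruence holds modulo $\pi^{e+1}$. These corrections converge, and in the limit $R_i=K_2(A^q)$ for all $i$. Both algebras are quadratic, so they are isomorphic. \qed

\section{Degenerations of $\widehat{A^q}$}

The aim of this section is the global statement.

\begin{theorem}\label{thm:class}
Let $(G,\rho,V)$ be admissible. The deformation class of $\widehat A$ consists exactly of the $\widehat{A^q}$ with $q\in\TT(\C)$.
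\end{theorem}

\subsection{Stability of the Relations}

A basis $(y_k)$ of a vector space together with real weights $\omega_k$ defines a decreasing filtration, whose step of index $c$ is spanned by the $y_k$ with $\omega_k\ge c$. Weights add in tensor products and exterior powers. For a subspace $R$, let $\wt(R)$ be the least weight of a nonzero Pl\"ucker coordinate of $R$. This number depends only on the filtration.

\begin{lemma}\label{lem:stable}
Let $q\in\TT(\C)$ and $R=K_2(A^q)$. For each $i\in\Z$ choose a filtration $\mathcal F_i$ of $A_1$ whose weights have sum zero. Let $\wt_i(R)$ be the weight of $R$ for $\mathcal F_i\ot\mathcal F_{i+1}$. Then $\wt_i(R)\le0$. If equality holds for all $i$, then the $\mathcal F_i$ coincide and their steps are sums of blocks.
\end{lemma}

\begin{proof}
Put $y_{ab}=\log|q_{ab}|^2$. The function
\[
z\longmapsto\sum_{a<b}n_an_b\log\cosh(y_{ab}+z_a-z_b)
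\]
is proper on $\mathbb R^s$ modulo constant vectors, so it has a minimum. The isomorphisms of Remark \ref{rem:rescale} are scalar on each block, so they do not affect the statement. We may therefore assume that the minimum is at $z=0$, which gives
\begin{equation}\label{eq:balanced}
\sum_bn_b\tanh y_{ab}=0\qquad\text{for all }a.
\end{equation}

Choose an invariant metric on $V$ with orthogonal blocks, and an orthonormal basis $(x_j)$ adapted to the blocks. Let $p$ be the orthogonal projection of $V\ot V$ onto $K_2(S^q)$. The $\kappa_{jk}$ are orthogonal. So the diagonal entry of $p$ at $x_j\ot x_k$ is $\frac12(1-\tanh y_{jk})$ if $j\ne k$, and $0$ if $j=k$. By \eqref{eq:balanced}, every diagonal operator $D$ on $V$ satisfies
\[
\tr\big(p(D\ot1)\big)=\tr\big(p(1\ot D)\big)=\tfrac{n-1}2\tr D .
\]
By Lemma \ref{lem:F} ii), $P=F(p)$ is the orthogonal projection of $A_1\ot A_1$ onto $R$. Let $X=\sum_g\varphi_g\ot\rho(g)$ be any endomorphism of $A_1$. Then $\varphi_1$ is $G$-equivariant, so it is diagonal by (A2). Lemma \ref{lem:F} iii) now gives
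\begin{equation}\label{eq:partial}
\tr\big(P(X\ot1)\big)=\tr\big(P(1\ot X)\big)=\tfrac{n-1}2\tr X .
\end{equation}

Define $\mathcal F_i$ by an orthonormal basis, and let $X_i$ be the operator which multiplies each basis vector by its weight. Put $Y_i=X_i\ot1+1\ot X_{i+1}$. The number $\tr(PY_i)$ is the average of the weights of the Pl\"ucker coordinates of $R$, each counted with its squared modulus. Hence $\wt_i(R)\le\tr(PY_i)$, and the right side is zero by \eqref{eq:partial}.

If equality holds, the Pl\"ucker vector is an eigenvector of $Y_i$, so $Y_i$ preserves $R$. If this happens for all $i$, then $(X_i)_i$ is a 1-cocycle. As $\tr X_i=0$, Proposition \ref{prop:cocycles} i) shows that the $X_i$ are equal and are scalar on each block.
\end{proof}

\subsection{A Degree Formula for Lattices}

\begin{convention}\label{conv:val}
Let $\OO_0$ be the local ring of a closed point on a smooth complex curve, and let $\Omega$ be an algebraic closure of its fraction field. Extend the valuation to $v:\Omega^\times\to\mathbb Q$, with valuation ring $\OO$, maximal ideal $\mm$ and residue field $\C$. Let $\A$ be the base change to $\OO$ of a flat $\Z$-algebra over $\OO_0$ whose special fibre is a noncommutative $\PP^{n-1}$. We suppose given an isomorphism $\A\ot\Omega\cong\widehat{A^q}$ with $q\in\TT(\Omega)$.
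\end{convention}

A \emph{lattice} in an $\Omega$-vector space is the $\OO$-span of a basis. Given a reference lattice $\Lambda$, the \emph{degree} of the lattice $h\Lambda$ is $-v(\det h)$. Thus larger lattices have larger degree. We use the reference lattices
\[
\Lambda_m=A_m\ot\OO\subset A^q_m\qquad\text{and}\qquad\Theta\big(K_l(A)\ot\OO\big)\subset K_l(A^q).
\]
The given isomorphism turns $\A_{i,i+m}$ and $K_{i,i+l}=K_{i,i+l}(\A)$ into lattices in these spaces. We write $L_i=\A_{i,i+1}$.

We make three normalizations. Let $\nu=(n_1,\dots,n_s)$. First apply Remark \ref{rem:rescale} with $\lambda_a^n=q(e_a,\nu)^{-1}$. Afterwards $q(e_a,\nu)=\zeta$ does not depend on $a$, and $\zeta^n=q(\nu,\nu)=1$. Next compose the isomorphism with an automorphism of $A^q$ that is scalar on each block, so that each $FV^a\ot\OO$ lies in $L_0$ but not in $\mm L_0$. Finally multiply each $L_i$ by a scalar, so that $\deg L_i=0$. After this last step there is an element $b\in\Omega^\times$ such that
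\begin{equation}\label{eq:touch}
\Lambda_1\subset bL_0\qquad\text{and}\qquad FV^a\ot\OO\not\subset\mm bL_0\ \text{ for all }a.
\end{equation}

\begin{lemma}\label{lem:bounded}
The degrees of $\A_{i,i+m}$ and of $K_{i,i+l}$ are $n$-periodic in $i$. There is a nonzero $c\in\OO$ with $c\Lambda_1\subset L_i\subset c^{-1}\Lambda_1$ for all $i$. Moreover
\begin{equation}\label{eq:frob}
\deg K_{i+1,i+n}=n\deg K_{i,i+n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ span $K_n(A)$; it has multidegree $\nu$. As in \eqref{eq:mu}, write $w=\sum x_k\ot\kappa_k=\sum\kappa_k\ot\mu(x_k)$ with homogeneous $x_k$. By Lemma \ref{lem:periodic}, $\mu$ extends to a $\Z^s$-graded automorphism of $A$. So it is also an automorphism of $A^q$, and it preserves all the reference lattices. By the first normalization,
\[
\Theta w=\zeta^{-1}\sum_kx_k\ot\Theta\kappa_k=\zeta\sum_k\Theta\kappa_k\ot\mu(x_k).
\]
Thus $\Theta w$ has an invertible matrix with respect to the reference lattices. By Lemma \ref{lem:family}, a generator of $K_{i,i+n}$, which is a multiple of $\Theta w$, has an invertible matrix with respect to $L_i$ and $K_{i+1,i+n}$. Comparing determinants gives $\deg L_i+\deg K_{i+1,i+n}=n\deg K_{i,i+n}$, which is \eqref{eq:frob}.

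The same fact says that, up to a scalar, $L_i$ is the lattice dual to $K_{i+1,i+n}$ for the tensor $\sum x_k\ot\Theta\kappa_k$. Using a generator of $K_{i+1,i+n+1}$, we find that the same holds for $\mu^{-1}L_{i+n}$. Both lattices have degree zero, so $L_{i+n}=\mu L_i$. The remaining claims follow, because the $L_i$ generate $\A$.
\end{proof}

Let $a_m$ and $r_l$ be the averages over $i\in\Z/n$ of $\deg\A_{i,i+m}$ and $\deg K_{i,i+l}$.

\begin{proposition}\label{prop:degree}
All $a_m$ and all $r_l$ vanish, and $q\in\TT(\OO)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the Koszul identity.} Let $m>0$. The Koszul complex of $A^q$ in degree $m$ contains two split exact complexes of lattices. One is the Koszul complex of $\A$ ending in $\A_{i,i+m}$. The other is the preimage under \eqref{eq:Psi} of the Koszul complex of $A\ot\OO$. Degrees of one lattice relative to another are additive in short exact sequences. So the two complexes have the same alternating sum of degrees.

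We measure these degrees against the tensor products of the reference lattices. Then each term of the second complex has degree zero. Indeed, on the $l$-th term the determinant of \eqref{eq:Psi} is $q(\alpha,\beta)$, where $\alpha$ and $\beta$ are the sums of the multidegrees of homogeneous bases of $K_l(A)$ and $A_{m-l}$. These sums are the same as for $\bigwedge^lV$ and $\Sym^{m-l}V$. So they are integer multiples of $\nu$, and $q(\alpha,\beta)=1$. Averaging over $i$, we obtain
\[
\sum_l(-1)^l\Big(r_l\dim A_{m-l}+\tbinom nl\,a_{m-l}\Big)=0 .
\]
For $a(t)=\sum a_mt^m$ and $r(t)=\sum(-1)^lr_lt^l$ this says
\begin{equation}\label{eq:series}
r(t)=-(1-t)^{2n}\,a(t).
\end{equation}

\smallskip\noindent\textbf{Step 2: growth.} Let $P_m$ be the product of $m$ copies of $\Lambda_1$ in $A^q$. By Lemma \ref{lem:bounded} we have $c^mP_m\subset\A_{i,i+m}\subset c^{-m}P_m$. Since $\dim A_m=O(m^{n-1})$, it follows that $a_m=\deg P_m+O(m^n)$.

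In $S$, and hence in $A$, a product of blocks in any order fills the whole component of the corresponding multidegree $\alpha$. So the $\alpha$-component of $P_m$ is a scalar multiple of $A_\alpha\ot\OO$, and
\begin{equation}\label{eq:growth}
a_m=\sum_{|\alpha|=m}E(\alpha)\dim A_\alpha+O(m^n).
\end{equation}
Here $E(\alpha)$ is the maximum of $-\sum_{j<k}v(q_{b_jb_k})$ over all words $b_1\cdots b_m$ in which each letter $a$ occurs $\alpha_a$ times. The increasing and the decreasing word show that
\begin{equation}\label{eq:Q}
|Q(\alpha)|\le E(\alpha)=O(m^2),\qquad\text{where }Q(\alpha)=\sum_{a<a'}v(q_{aa'})\,\alpha_a\alpha_{a'} .
\end{equation}
In particular $a_m=O(m^{n+1})$, so $a(t)=O((1-t)^{-n-2})$ as $t$ increases to $1$.

\smallskip\noindent\textbf{Step 3: symmetry.} By \eqref{eq:series} the polynomial $r(t)$ is divisible by $(1-t)^{n-2}$. It has degree at most $n$, and $r_0=r_1=0$. Therefore
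\[
r(t)=r_2\,t^2(1-t)^{n-2}.
\]
This gives $r_n=r_2$ and $r_{n-1}=(n-2)r_2$. On the other hand $r_{n-1}=nr_n$ by \eqref{eq:frob}. Hence $r_2=0$, so $r(t)=0$, and then $a(t)=0$.

Now \eqref{eq:growth} and \eqref{eq:Q} give $\sum_{|\alpha|=m}|Q(\alpha)|\dim A_\alpha=O(m^n)$. The left side is the sum of $|Q|$ over all monomials of degree $m$ in $n$ variables. Divided by $m^{n+1}$, it is a Riemann sum for the integral of $|Q|$ over a simplex. That integral must vanish, so $Q=0$. Thus all $q_{aa'}$ are units.
\end{proof}

\begin{corollary}\label{cor:closed}
In the setting of Convention \ref{conv:val}, the special fibre of $\A$ is isomorphic to $\widehat{A^{\bar q}}$ for some $\bar q\in\TT(\C)$.
\end{corollary}

\begin{proof}
We keep the normalizations and let $\bar q$ be the reduction of $q$. By the theory of elementary divisors, for each $i$ there is a basis $(y_k)$ of $\Lambda_1$ such that $L_i=\bigoplus_k\OO\,b_k^{-1}y_k$ with $b_k\in\Omega^\times$. Give the reduction of $y_k$ the weight $v(b_k)$. This defines a filtration $\mathcal F_i$ of $A_1$ whose weights have sum $\deg L_i=0$.

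Since $q\in\TT(\OO)$, the reference lattice in $K_2(A^q)$ is a direct summand of $\Lambda_1\ot\Lambda_1$, with reduction $R=K_2(A^{\bar q})$. Let $p_I\in\OO$ be its Pl\"ucker coordinates in the bases chosen for $i$ and $i+1$, and let $\omega_I$ be their weights. The lattice $K_{i,i+2}$ is the intersection of $K_2(A^q)$ with $L_i\ot L_{i+1}$. Hence, by Lemma \ref{lem:stable},
\[
\deg K_{i,i+2}=\min_I\big(v(p_I)+\omega_I\big)\le\min_{v(p_I)=0}\omega_I=\wt_i(R)\le0 .
\]
The left side is periodic with average $r_2=0$, so equality holds for every $i$. By Lemma \ref{lem:stable} again, the $\mathcal F_i$ coincide and their steps are sums of blocks.

By \eqref{eq:touch}, all weights of $\mathcal F_0$ are at least $v(b)$. The preimage in $\Lambda_1$ of the step of weights greater than $v(b)$ is $\Lambda_1\cap\mm bL_0$. By \eqref{eq:touch} this step contains no block, so it is zero. Thus all weights are equal, and hence zero. It follows that $L_i=\Lambda_1$ for all $i$. So $\A$ is the $\Z$-algebra of $A^q$ over $\OO$.
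\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

The $\widehat{A^q}$ form a flat family over the connected variety $\TT$, so they are deformation equivalent to each other. It remains to show that every neighbour of one of them belongs to the family.

Let $\A$ be a flat $\Z$-algebra over the semilocal ring of two points $t_0,t_1$ on a smooth curve with function field $E$. Suppose that the fibre at $t_0$ is $\widehat{A^{q_0}}$, and that the fibre at $t_1$ is a noncommutative $\PP^{n-1}$. Completing at $t_0$ embeds $E$ in $\C((\pi))$. By Theorem \ref{thm:open}, $\A$ becomes isomorphic over $\C((\pi))$ to some $\widehat{A^q}$.

The $q_{ab}$ and the matrix entries of this isomorphism and of its inverse generate an $E$-algebra of countable dimension. Since $E$ is uncountable, the quotient of this algebra by a maximal ideal is algebraic over $E$. So an isomorphism of the same kind exists over an algebraic closure of $E$. Now apply Corollary \ref{cor:closed} at $t_1$. \qed

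\section{Counting the Deformation Classes}

We now produce enough admissible triples to prove the lower bound.

\begin{theorem}\label{thm:count}
Let $n\ge64$ and $r=\lfloor n/16\rfloor$. The admissible triples with $\dim V=n$ give at least $4^{r(r-1)}/(24^r\,r!)$ deformation classes of noncommutative $\PP^{n-1}$'s. Every member of these classes is the $\Z$-algebra of a noetherian graded domain. None of them is the $\Z$-algebra of a polynomial or skew polynomial ring.
\end{theorem}

\subsection{A Group of Order 4096}

Let $\Tr:\FF_4\to\FF_2$ be the trace, and write a bar for the nontrivial automorphism of $\FF_4$. Consider the complex vector space with basis $e_{\theta,p}$, where $\theta\in\FF_4^\times$ and $p\in\FF_4^2$. Each function
\[
\phi(x,y)=c+ax+by+\epsilon xy,\qquad a,b,c\in\FF_4,\ \epsilon\in\FF_2,
\]
defines a diagonal operator
\[
D_\phi\,e_{\theta,p}=(-1)^{\Tr(\theta\phi(p))}e_{\theta,p}.
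\]
The $D_\phi$ form a group of order 128. We also have three kinds of permutations of the basis: the translations of $p$, the exchange $\iota$ of the two coordinates of $p$, and $\tau:e_{\theta,p}\mapsto e_{\bar\theta,\bar p}$. They generate a group $\FF_4^2\rtimes\langle\iota,\tau\rangle$ of order 64. This group normalizes the group of the $D_\phi$ and does not change $\epsilon$. Together they generate a group $\Gamma$ of order $2^{13}$.

Let $U$ be the span of the 16 vectors $e_{1,p}$, and let $W'$ be the span of the other 32 basis vectors. Both are stable under $\Gamma$. An element of $\Gamma$ is scalar on $U$ only if it is $D_c$ for a constant $c$. The kernel of the action on $U$ is generated by $D_1$, which acts on $W'$ by $-1$. So
\[
G_0=\Gamma/\langle D_1\rangle
\]
has order 4096, acts faithfully on $U$, and acts projectively on $W'$. Its only nontrivial scalar element is the class $z$ of $D_c$ with $c\notin\FF_2$, which acts on $U$ by $-1$.

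Let $\eta:G_0\to\FF_2^2$ be the homomorphism which records $\epsilon$ and the exponent of $\iota$. Through $\eta$ and the Pauli matrices, $G_0$ acts projectively on $\C^2$. Let $\rho_0$ be the resulting projective representation on $W'\ot\C^2$, which has dimension 64.

The operator $\rho_0(z)$ acts by opposite signs for the two values of $\theta\ne1$. Hence its centralizer $G_0'$ consists of the elements that do not involve $\tau$. The map $\eta$ is surjective on $G_0'$. Its kernel $H\subset G_0'$ is the extraspecial group generated by the translations and the $D_\phi$ with $\epsilon=0$.

\begin{lemma}\label{lem:G0}
\begin{enumerate}[i)]
\item The pair $(G_0,\rho_0)$ satisfies Convention \ref{conv:G}.
\item If $g\ne1,z$, then every eigenspace of $g$ in $U$ has codimension at least 4.
\item The $H$-module $U$ is irreducible, and $U\ot U$ is a sum of distinct characters of $H$. The trivial one is spanned by the $G_0$-invariant symmetric tensor $\sum_pe_{1,p}\ot e_{1,p}$.
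\end{enumerate}
In particular $(G_0,\rho_0,U)$ is admissible.
\end{lemma}

\begin{proof}
i) Let $g\ne1$. If $\eta(g)\ne0$, then $g$ has trace zero on $\C^2$. Suppose that $\eta(g)=0$. If $g$ involves $\tau$, or if its permutation part is a nonzero translation, then it fixes no basis line of $W'$. Otherwise $g=D_\phi$ with $\phi$ affine. If $\phi$ is not constant, then $\sum_p(-1)^{\Tr(\theta\phi(p))}=0$ for each $\theta$. If $\phi$ is constant, then $g=z$, which has trace zero as noted above.

ii) Each of $\iota$, $\tau$ and $\iota\tau$ fixes exactly 4 points of $\FF_4^2$. So a nontrivial element of $\FF_4^2\rtimes\langle\iota,\tau\rangle$ has at most 4 fixed points, and hence at most 10 cycles. A monomial matrix with at most 10 cycles has eigenspaces of dimension at most 10. If instead $g=D_\phi$, then $\Tr\phi$ is a nonconstant polynomial function of degree at most 2 on $\FF_2^4$. Such a function takes each value at least 4 times.

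iii) Up to sign, $H$ acts on $U$ by the 256 products of a translation and a character of $\FF_4^2$. These operators form a basis of $\End(U)$, and $H$ acts on them by conjugation through distinct characters. As $G_0$ acts by signed permutations, it preserves the standard quadratic form, which identifies $\End(U)$ with $U\ot U$.
\end{proof}

\subsection{Combining Several Copies}

Write $n=16r+m$ with $r\ge4$ and $0\le m\le15$. Let $G=G_0^r$ and $\rho=\rho_0^{\ot r}$; they satisfy Convention \ref{conv:G}. Let $X$ be the group of the four characters of $G_0$ which factor through $\eta$. We regard $X^r$ as a group of characters of $G$.

We fix $\xi_1,\dots,\xi_m\in X^r$ such that the products $\xi_j\xi_k$, $j<k$, are nontrivial and pairwise distinct. The classical construction from BCH codes provides them. Embed the additive group $\FF_{16}^2$ in $X^r$ and take $m$ of the points $(u,u^3)$. For $u\ne u'$, the sums $u+u'$ and $u^3+u'^3$ determine $uu'$, and hence the pair $\{u,u'\}$.

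Now choose an arbitrary element $\chi_{ab}\in X$ for each ordered pair $a\ne b$ in $\{1,\dots,r\}$. For $a\le r$ let $V^a$ be the space $U$, on which the $a$-th factor of $G$ acts in the given way and the $b$-th factor acts through $\chi_{ab}$ for $b\ne a$. Put
\[
V(\chi)=V^1\oplus\cdots\oplus V^r\oplus\xi_1\oplus\cdots\oplus\xi_m ,
\]
and let $A(\chi)$ be the corresponding algebra.

\begin{lemma}\label{lem:admissible}
The triple $(G,\rho,V(\chi))$ is admissible.
\end{lemma}

\begin{proof}
We have $Z=\langle z\rangle^r$, which acts faithfully, and $G'=(G_0')^r$. Condition (A1) follows from Lemma \ref{lem:G0} ii). The $V^a$ are irreducible and pairwise non-isomorphic under $H^r$, and distinct elements of $X^r$ stay distinct on $G'$. This gives the first half of (A2).

For the second half we decompose $\bigwedge^2V$ and $\Sym^2V$ according to the characters of $Z$. Let $z_a$ be the generator of the $a$-th factor of $Z$.

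The part on which $z_a$ and $z_b$ act by $-1$, for $a<b$, is the irreducible module $V^a\ot V^b$ on both sides.

The part on which only $z_a$ acts by $-1$ is $\bigoplus_jV^a\ot\xi_j$ on both sides. A $G'$-map $V^a\ot\xi_j\to V^a\ot\xi_k$ commutes with $H$, so it is a scalar. This scalar is zero unless $j=k$.

On the $Z$-invariant parts we must consider maps
\[
\bigoplus_a{\textstyle\bigwedge^2}V^a\oplus\bigoplus_{j<k}\xi_j\xi_k\longrightarrow\bigoplus_a\Sym^2V^a\oplus\bigoplus_{j\le k}\xi_j\xi_k .
\]
By Lemma \ref{lem:G0} iii), the characters of $H^r$ in $\bigwedge^2V^a$ are nontrivial on the $a$-th factor and do not occur on the right. The $H^r$-invariants on the right consist of trivial $G$-modules and of the $\xi_j\xi_k$ with $j<k$. By the choice of the $\xi_j$, each $\xi_j\xi_k$ on the left can only map to itself. So only the obvious maps occur.
\end{proof}

For each $a$, call two indices $b,c\ne a$ equivalent if $\chi_{ba}=\chi_{ca}$. This defines a partition $\Pi_a(\chi)$ of $\{1,\dots,r\}\setminus\{a\}$.

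\begin{lemma}\label{lem:invariant}
If $\widehat{A(\chi)^q}\cong\widehat{A(\chi')}$, then a permutation of $\{1,\dots,r\}$ carries the system $(\Pi_a(\chi))_a$ to the system $(\Pi_a(\chi'))_a$.
\end{lemma}

\begin{proof}
We first describe the relations between two blocks. Let $M_0=\End(W'\ot\C^2)$ and $B=(U\ot M_0)^{G_0}$. For $\psi\in X$ let $u_\psi$ span the line in $M_0$ on which $G_0$ acts through $\psi$. Its kernel is $G_0$-stable, so it is invertible, and $u_\psi u_{\psi'}$ is a multiple of $u_{\psi\psi'}$. Conjugation by the $u_\psi$ therefore defines an action $\psi\mapsto\sigma(\psi)$ of $X$ on $B$.

We claim that $\sigma(\psi)$ is not scalar if $\psi\ne1$. Suppose that it is the scalar $\lambda$, and write $u_\psi=\sum_gc_g\rho_0(g)$. By \eqref{eq:commute}, the left $M_0$-linear operator $\sum_gc_g(g^{-1}-\lambda)\ot\rho_0(g)$ on $U\ot M_0$ vanishes on $B$. By Lemma \ref{lem:F} i) it is zero. So $c_g\ne0$ only if $g$ is scalar on $U$. Then $G_0'$ fixes $u_\psi$, and hence $\psi=1$. This proves the claim.

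The block $FV^a$ consists of the elements $x^{(a)}$, $x\in B$, which have $x$ in the $a$-th tensor factor and $u_{\chi_{ab}}$ in the $b$-th factor for $b\ne a$. Multiplying factor by factor, we find in $A(\chi)^q$
\begin{equation}\label{eq:cross}
x^{(a)}*y^{(b)}=c_{ab}\,\big(\sigma(\chi_{ab})y\big)^{(b)}*\big(\sigma(\chi_{ba})^{-1}x\big)^{(a)},
\end{equation}
with a nonzero constant $c_{ab}$. By counting dimensions, these span all the relations of multidegree $e_a+e_b$. So that space of relations is the graph of a tensor product of two operators, and it determines $\sigma(\chi_{ba})$ up to a scalar.

An isomorphism of $\Z$-algebras is given by maps $h_i$ between the spaces of generators, and it carries 1-cocycles to 1-cocycles. Let $D$ be scalar on each block. By Proposition \ref{prop:cocycles} i) and a comparison of traces, $h_iDh_i^{-1}$ is scalar on each block and does not depend on $i$. Hence the $h_i$ map blocks to blocks, all through the same bijection, and they match up the blocks of dimension 16. Renumber so that this bijection is the identity.

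By \eqref{eq:cross}, the operator $\sigma(\chi'_{ba})^{-1}$ on the $a$-th block is then proportional to $h_1\sigma(\chi_{ba})^{-1}h_0^{-1}$. By the claim, $\chi'_{ba}=\chi'_{ca}$ holds exactly when $\chi_{ba}=\chi_{ca}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
There are $4^{r(r-1)}$ choices of $\chi$. At most $(4!)^r$ of them give the same system of partitions. By Lemma \ref{lem:admissible} and Theorem \ref{thm:class}, the class of $\widehat{A(\chi)}$ consists of the $\widehat{A(\chi)^q}$. By Lemma \ref{lem:invariant} each class therefore arises from at most $24^r\,r!$ choices, which proves the bound.

The $A(\chi)^q$ are noetherian domains by Proposition \ref{prop:regular}. Modulo sequences of scalars, their 1-cocycles form a space of dimension $r+m-1<n-1$. For a skew polynomial ring in $n$ variables this dimension is at least $n-1$, because of the diagonal derivations. This proves the last assertion.
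\end{proof}

\begin{remark}
For the triple $(G_0,\rho_0,U)$ itself we have $s=1$, so $\TT$ is a point. It defines a noncommutative $\PP^{15}$ which is alone in its deformation class.
\end{remark}

\begin{remark}
Theorems \ref{thm:finite} and \ref{thm:count} place $\log N(n)$ between constant multiples of $n^2$ and of $n^5\log n$. We have not determined its exact order of growth, and the examples above give no information for $n<16$.
\end{remark}

\end{document}
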